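\documentclass[11pt,reqno]{amsart}
\usepackage{amsfonts,amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\KK}{\mathbb K}
\newcommand{\cL}{\mathcal L}
\newcommand{\tL}{\widetilde{\mathcal L}}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\fB}{\mathfrak B}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}

\numberwithin{equation}{section}

\title[Normal forms for differential equations of arbitrary order]{Normal forms for ordinary differential equations and systems of arbitrary order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
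We construct an explicit complete normal form, under point transformations, for systems of $m\geq1$ ordinary differential equations of order $n\geq2$. It holds in the smooth, real-analytic and holomorphic categories and requires no genericity assumption. The normalizing transformations are parametrized by the stability group of the system $y^{(n)}=0$. For one equation of second order we recover the theorem of Kossovskiy and Zaitsev. We obtain the corresponding results for contact and for fibre-preserving transformations as well. Finally we show, for all $n$ and $m$, that no choice of normal form can force the point equivalences between normal forms to be symmetries of $y^{(n)}=0$.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{Overview of the problem}
This paper concerns the local classification of systems
\begin{equation}\label{ODE}
\mathcal E=\bigl\{Y^{(n)}=F(X,Y,Y',\dots,Y^{(n-1)})\bigr\},\qquad Y\in\KK^m,\quad n\geq2,\quad m\geq1,
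\end{equation}
near a jet $J_0\in J^{n-1}(\KK,\KK^m)$. Here either $\KK=\mathbb R$ and $F$ is $C^\infty$ or real-analytic, or $\KK=\mathbb C$ and $F$ is holomorphic. We fix one of these three categories and call its maps {\em regular}. All objects are germs. A normal form is {\em complete} if the normalizing transformations of a given system depend on finitely many parameters.

The case $(n,m)=(2,1)$ goes back to Tresse \cite{tresse} and Cartan \cite{cartan}. As noted in \cite{fhm}, Tresse already had a normal form at the level of power series. Arnold \cite{arnold} gave a geometric, but incomplete, normalization. Kossovskiy and Zaitsev \cite{kz}, adapting the method of Chern and Moser \cite{cm}, proved that a regular point transformation brings every such equation to the form
\begin{equation}\label{KZ}
y''=O(x^2y'^2)+O(y'^4),
\end{equation}
and that this transformation depends on exactly five parameters. An independent treatment is due to Ottazzi and Schmalz \cite{os}. Later, Foo, Heyd and Merker \cite{fhm} found a convergent normal form for an analytic equation of second order under fibre-preserving transformations.

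For other $(n,m)$, canonical Cartan connections are available; see Chern \cite{chern}, Fels \cite{fels}, and Doubrov, Komrakov and Morimoto \cite{dkm}. Formal normalizations for third order equations under fibre-preserving maps appear in \cite{nb}. Olver, Sabzevari and Valiquette \cite{osv} have proved a general convergence theorem for normal forms produced by moving frames. It assumes nonsingularity and a well-posed cross-section, which have to be supplied in each problem, and it is confined to the analytic category. To our knowledge, no explicit complete normal form for the whole class \eqref{ODE} has been given for any $(n,m)\neq(2,1)$. We give one for all $n$ and $m$, in all three categories, and for each of the three classical types of transformations.

\subsection{Complete normal form for a system}
A {\em chart} for $\mathcal E$ is a regular local diffeomorphism
$$\Psi:\ (x,y)\mapsto(X,Y)=\bigl(f(x,y),g(x,y)\bigr),\qquad f_x(0)\neq0,$$
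whose prolongation sends the zero jet to $J_0$. In a chart the system reads
$$y^{(n)}=N(x,y,y_1,\dots,y_{n-1}),$$
where $y_k$ stands for $y^{(k)}$. We write $(x,y,0)$ for a jet with $y_1=\dots=y_{n-1}=0$, and $D$ for the derivative along solutions. Derivatives with respect to vector variables are viewed as multilinear maps. Put
\begin{equation}\label{TK}
T=\tr N_{y_{n-1}},\qquad
K=\tr\Bigl(N_{y_{n-2}}-\frac{n-1}2\,DN_{y_{n-1}}+\frac{n-1}{2n}\,N_{y_{n-1}}^2\Bigr),
\end{equation}
where $y_0=y$, and
$$U(x,y)=\begin{cases}T_{y_2}(x,y,0)\,y,& n\geq3,\\ T_{y_1y_1}(x,y,0)(y,y),& n=2.\end{cases}$$
For $n=2$ we also use the function $R=2(m+2)K+mT_x$.

\begin{definition}\label{defnf}
The system is in {\em normal form}, and the chart is {\em normal}, if
\begin{itemize}
\item[(N1)] $N(x,y,0)=0$;
\item[(N2)] $N_{y_k}(0,y,0)\,y=0$ for $1\leq k\leq n-1$;
\item[(N3)] $N_{y_1y_{n-1}}(0,y,0)(y,y)=0$;
\item[(N4)] $K(x,y,0)=0$;
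\item[(N5)] $U=O(x^3)$ when $n\geq3$, whereas for $n=2$
$$U=0,\qquad (R_{y_1}-mT_y)\,y=0,\qquad R_{y_1y_1}(y,y)=0\qquad\text{at }(0,y,0).$$
\end{itemize}
\end{definition}

These conditions are invariant under the linear maps $(x,y)\mapsto(sx,Cy)$. Our main result is the following.

\begin{theorem}\label{main}
Every regular system \eqref{ODE} has a regular normal chart at every jet $J_0$. More precisely, there is exactly one normal chart for each choice of the parameters
\begin{equation}\label{par}
f_x(0)\in\KK^*,\qquad f_{xx}(0)\in\KK,\qquad (g_y-g_xf_y/f_x)(0)\in GL_m(\KK),
\end{equation}
supplemented in the case $n=2$ by the covectors $f_y(0)$ and $f_{xy}(0)$.
\end{theorem}

\begin{remark}\label{optimal}
Let $G$ be the group of the maps
\begin{equation}\label{G}
\Bigl(\frac{sx}{1-\rho x},\ \frac{Cy}{(1-\rho x)^{n-1}}\Bigr)\quad(n\geq3),
\qquad
\frac{(sx+\alpha y,\ Cy)}{1-\rho x-\beta y}\quad(n=2),
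\end{equation}
where $s\neq0$, $C\in GL_m(\KK)$, and $\alpha,\beta$ are covectors. These maps preserve the flat system $y^{(n)}=0$ and realize each value of the parameters once. By Theorem \ref{main}, $G$ is therefore the whole stability group of the flat system, and the normal charts of any system are in bijection with $G$. Whatever normal form is used, $G$ acts freely on the normal charts of the flat system. Hence the number of parameters, $m^2+2$ for $n\geq3$ and $m^2+2m+2$ for $n=2$, is the least possible.
\end{remark}

Thus two systems are point equivalent if and only if one chosen normal form of the first occurs among the normal forms of the second. By uniqueness, the smooth normal charts of an analytic system are analytic. So a smooth system is equivalent to an analytic one if and only if its normal forms are analytic.

\begin{remark}
Let $(n,m)=(2,1)$. Then (N4) reads $T_x=T^2/2$ on $\{y_1=0\}$, and together with (N2) it means $N_{y_1}(x,y,0)=0$. Using (N3) we get $R=-2N_{xy_1}+O(y_1^3)$ at $x=0$. So (N5) says that $N_{y_1y_1y_1}$, $N_{xy_1y_1}$ and $N_{xy_1y_1y_1}$ vanish at $(0,y,0)$. Definition \ref{defnf} is then exactly \eqref{KZ}, and Theorem \ref{main} is the main theorem of \cite{kz}.
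\end{remark}

\subsection{Linear normal forms}
The function $K$ is quadratic in $N$. In the following situations all the conditions can be made linear.

\begin{theorem}\label{linear}
{\rm(i)} Let $m=1$ and $n\geq3$. Theorem \ref{main} remains true if {\rm(N4)} is replaced by $T(x,y,0)=0$.

\smallskip
{\rm(ii)} Let $m\geq2$ and $n\geq2$. Every real-analytic or holomorphic system \eqref{ODE} has an analytic chart satisfying {\rm(N1)--(N3)} and
\begin{equation}\label{lincond}
T(x,y,0)=0,\qquad U=O(x^2).
\end{equation}
These charts are in bijection with $G$.

\smallskip
{\rm(iii)} For all $n$ and $m$, every regular system \eqref{ODE} has a regular fibre-preserving chart, $f=f(x)$, satisfying {\rm(N1)--(N3)} and $T(x,0,0)=0$. There is exactly one for each choice of the parameters \eqref{par}.
\end{theorem}

Part (i) says that the expansion of $N$ in $x,y_1,\dots,y_{n-1}$, with coefficients depending on $y$, contains none of the monomials
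$$x^j,\quad x^jy_{n-1}\ \ (j\geq0),\qquad y_1,\dots,y_{n-2},\qquad y_1y_{n-1},\qquad x^jy_2y_{n-1}\ \ (j\leq2).$$
For instance, the analogue of \eqref{KZ} in order three is
$$y'''=O(xy')+O(y'^2)+O(x^3y''^2)+O(y'y''^2)+O(y''^3).$$
For one analytic equation of second order, part (iii) is the theorem of \cite{fhm}. We leave the following question open.

\begin{problem}
Does Theorem \ref{linear}(ii) hold in the smooth category?
\end{problem}

\subsection{Contact normal form}\label{contactintro}
For $m\geq2$ all contact transformations are point transformations, and all scalar equations of second order are contact equivalent. So we take $m=1$ and $n\geq3$, and set
$$r=2\quad(n\geq4),\qquad r=3\quad(n=3).$$
A {\em contact chart} is a regular local diffeomorphism $(x,y,y_1)\mapsto(X,Y,Y_1)$ with $dY-Y_1dX=\mu\,(dy-y_1dx)$, whose first component $f$ satisfies $f_x(0)\neq0$, and whose prolongation sends the zero jet to $J_0$. On $J^1$ we also use the coordinates $x$, $a=y_1$, $b=y-xy_1$, so that $\partial_a=\partial_{y_1}+x\partial_y$ and $\partial_b=\partial_y$.

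Suppose that all lines $y=b+ax$ are solutions. Fix one of them, and move it to $y=0$ by subtracting it from $y$. Put $A(x)=T(x,0,0)$, and for a function $Q(x,y,y_1)$ let
\begin{equation}\label{Lambda}
\Lambda Q=n\,D_0Q_y+\binom n2D_0^2Q_{y_1}+D_0(AQ_{y_1}).
\end{equation}
Here $D_0$ is the total derivative, with $y_3$ replaced by $Ay_2$ if $n=3$. There is a unique form $\cQ$ of degree $r$ in $(y,y_1)$, with coefficients depending on $x$, such that the expansion of $T+\Lambda\cQ$ in $y,\dots,y_{n-1}$ contains none of the monomials
\begin{equation}\label{mon}
y_3,\ y_2,\ y_1\quad(n\geq4),\qquad\qquad y_2^2,\ y_1y_2,\ yy_2,\ yy_1\quad(n=3).
\end{equation}
Its coefficients are found from a triangular system, as explicit differential polynomials in $T$; see Section \ref{seccontact}. In this way each line carries a form $\cQ$.

\begin{theorem}\label{contact}
Every regular scalar equation of order $n\geq3$ has, at every jet, a regular contact chart in which
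\begin{itemize}
\item[(C1)] $N(x,y,y_1,0,\dots,0)=0$;
\item[(C2)] $\partial_a^{r-2}(\partial_a^2-\partial_b^2)\cQ=O(x^n)$ for every line;
\item[(C3)] $\partial_b\cQ=O(x^n)$ for every line $y=\mathrm{const}$;
\item[(C4)] $N_{y_k}(0)=0$ for all $k$, and $T(x,0,0)=O(x^{n-1})$; if $n=3$, then also $T_y$, $T_{y_1}$, $T_{y_2}$ are $O(x^2)$ on the $x$-axis.
\end{itemize}
These charts are in bijection with the contact stability group of $y^{(n)}=0$, which has dimension $3$ for $n\geq4$ and $6$ for $n=3$.
\end{theorem}

\subsection{Equivalences between normal forms}
One would like a normal form in which every equivalence between normalized systems is one of the maps \eqref{G}. The Laguerre--Forsyth form has this property for linear equations and transformations linear in $y$; see \cite{wil}. For general equations it cannot be achieved.

\begin{theorem}\label{nogo}
For every $n\geq2$ and $m\geq1$ there is an analytic system \eqref{ODE} with a fibre-preserving automorphism that fixes the zero jet and is not conjugate, by any local diffeomorphism, to an element of $G$. Consequently, every point or fibre-preserving normal form admits equivalences between normalized systems that do not belong to $G$.
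\end{theorem}

For the related question of linearizing symmetries of non-flat parabolic geometries, and for examples with higher order fixed points, see Kruglikov and The \cite{kt}.

\subsection{Overview of the method}
A chart satisfying (N1) is an $m$-parameter family of parametrized solutions. In \cite{cm,kz} the normalization is carried out along one curve, a chain. Here we need an $m$-dimensional family, and we sweep it out by curves through one point, as in the normal coordinates of Veblen and Thomas \cite{vt}. The main difficulty is that a condition on $N$ along a ray $y=tw$ usually involves derivatives transverse to the ray. It then becomes a partial differential equation, for which no smooth existence theory is available. The conditions of Definition \ref{defnf} are chosen so that all transverse derivatives cancel.

Section \ref{secrules} contains the transformation rules. The cancellation is proved in Section \ref{secchains}, and Theorem \ref{main} follows in Section \ref{secexist}. Section \ref{secanalytic} proves Theorem \ref{linear}(ii) by an estimate of ``big denominators'' type, in the sense of Stolovitch \cite{stol}. In Section \ref{seccontact} the contact problem is reduced to a semilinear hyperbolic system. Theorem \ref{nogo} is proved in Section \ref{secnogo}.

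\section{Families of solutions and transformation rules}\label{secrules}

Let $X_*$ be the abscissa of $J_0$. We write the solutions of $\mathcal E$ as $Y=\Phi(X,c)$, where $c=(c_0,\dots,c_{n-1})$ consists of the first $n$ Taylor coefficients at $X_*$. The jet $J_0$ corresponds to a value $c_*$. Let $\tL$ be the linearization of $Y^{(n)}-F$ along a solution. The elements of its kernel, the {\em Jacobi fields}, are the functions $\Phi_c(\cdot,c)\,\delta c$. There is exactly one with any given $(n-1)$-jet at a given point. We denote by $\widetilde T,\widetilde K$ the functions \eqref{TK} formed with $F$.

For a chart $\Psi$, let $Y_k$ denote the components of its prolongation, and put
$$\lambda=f_x+f_yy_1,\qquad M=g_y-Y_1f_y,\qquad \cJ=\det d\Psi=\lambda\det M.$$
The last parameter in \eqref{par} is $M(0)$. We have $\partial Y_1/\partial y_1=M/\lambda$. By induction, for $k\geq2$ the difference $Y_k-\lambda^{-k}My_k$ has order less than $k$. This gives the basic identity
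\begin{equation}\label{basic}
Y_n-F(X,Y,\dots,Y_{n-1})=\lambda^{-n}M\,(y_n-N).
\end{equation}
An infinitesimal variation $h(x)$ of a graph is mapped to the variation $Mh$ of its image. So the linearizations along corresponding solutions are related by
\begin{equation}\label{LL}
\cL h:=h^{(n)}-\sum_{k<n}A_kh^{(k)}=\lambda^nM^{-1}\tL(Mh),\qquad A_k=N_{y_k}.
\end{equation}
Here and below, functions on a solution are regarded as functions of $x$ or of $X$ as needed, and $\lambda=dX/dx$. The next lemma is classical; compare \cite{wil}.

\begin{lemma}\label{rules}
Let two monic operators be related by \eqref{LL}, with any invertible matrix function $M$. Put $\ell=\lambda'/\lambda$ and $\kappa=mn(n^2-1)/12$, primes denoting $d/dx$. Then
\begin{align}
T&=\lambda\widetilde T-n\,\frac{(\det M)'}{\det M}+m\binom n2\ell,\label{Trule}\\
K&=\lambda^2\widetilde K-\kappa\bigl(\ell'-\tfrac12\ell^2\bigr).\label{Krule}
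\end{align}
\end{lemma}

\begin{proof}
The Wronskian of a fundamental system of $\cL$ has logarithmic derivative $T$. Multiplying it by $(\det M)^n\lambda^{-m\binom n2}$ gives a Wronskian of $\tL$. This proves \eqref{Trule}.

The substitution $h=Pk$ with $nP'=A_{n-1}P$ removes the coefficient $A_{n-1}$. It replaces $A_{n-2}$ by a conjugate of the matrix whose trace defines $K$. Hence $K$ is invariant under all substitutions $h=Pk$. We may thus assume that $\tL$ has no term of order $n-1$, and that $M$ is scalar with $M'/M=(n-1)\ell/2$. With $\alpha_j=j-(n+1)/2$ we then have
$$\lambda^nM^{-1}\partial_X^nM=(\partial_x+\alpha_1\ell)\cdots(\partial_x+\alpha_n\ell)
=\partial_x^n+\Bigl(\sum\alpha_j^2\Bigr)\bigl(\ell'-\tfrac12\ell^2\bigr)\partial_x^{n-2}+\cdots.$$
Since $\sum\alpha_j^2=n(n^2-1)/12$, we obtain \eqref{Krule}.
\end{proof}

For a chart, \eqref{Trule} becomes the following identity on $J^{n-1}$:
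\begin{equation}\label{Tpoint}
T=\lambda\widetilde T-n\,\frac{D\cJ}{\cJ}+\nu\ell,\qquad \nu=n+m\binom n2.
\end{equation}
Here
\begin{equation}\label{ell}
\lambda\ell=f_{xx}+2f_{xy}y_1+f_{yy}(y_1,y_1)+f_yy_2,
\end{equation}
and $y_2$ must be replaced by $N$ if $n=2$.

\section{Canonical curves in the space of frames}\label{secchains}

A {\em frame} is a tuple $z=(c,X_0,X_1,X_2)$ with $X_1\neq0$. We think of it as a solution together with the $2$-jet of a parametrization. In this section we fix an arbitrary regular function
\begin{equation}\label{phi}
\varphi(x,z)=X_0+X_1x+\tfrac12X_2x^2+O(x^3)
\end{equation}
and consider charts of the form
\begin{equation}\label{chart}
f(x,y)=\varphi(x,z(y)),\qquad g(x,y)=\Phi\bigl(f(x,y),c(y)\bigr).
\end{equation}
They satisfy (N1), and $M(x,y,0)=\Phi_c(f,c)\,c_y$. For a curve of frames $z(t)$, with dots denoting $d/dt$, put
\begin{equation}\label{vel}
u_0=\Phi_c(X_0,c)\,\dot c,\qquad
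u=\begin{cases}u_0,&n\geq3,\\ (u_0,\dot X_0,\dot X_1),&n=2.\end{cases}
\end{equation}

\begin{proposition}\label{chains}
There is a regular system
\begin{equation}\label{spray}
\dot z=\mathcal A(z)\,u,\qquad \dot u=\mathcal B(z)(u,u),
\end{equation}
linear, respectively quadratic, in $u$ and depending only on $\mathcal E$ and $\varphi$, with the following properties. Its first equation implies \eqref{vel}. A chart \eqref{chart} satisfies {\rm(N2), (N3)} and {\rm(N5)} if and only if, for every $w\in\KK^m$, the curve $t\mapsto z(tw)$ with $u$ given by \eqref{vel} solves \eqref{spray}.
\end{proposition}

\begin{proof}
We put $y=tw$ in the three conditions and cancel the powers of $t$. The derivatives of $N$ are then taken at $y=tw$ and evaluated on $w$. By continuity, the resulting conditions, for all $t$ and $w$, are equivalent to the original ones.

\smallskip
\noindent{\bf 1. Condition (N2).}
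Let $Z(x)$ be a curve of frames close to a constant frame $z$, with first component $c(x)$. It defines a graph with parametric equations $X=\varphi(x,Z(x))$, $Y=\Phi(X,c(x))$. Let $\mathcal D(Z)$ be the value of $Y^{(n)}-F$ on this graph at $x=0$. It is a regular function of the $n$-jet of $Z$ at $0$, and it vanishes on constant curves. Its differential at $z$ is
\begin{equation}\label{dD}
d\mathcal D(\delta Z)=\tL(\Phi_c\,\delta c)(X_0),
\end{equation}
where $x$ is expressed through $X$ by $X=\varphi(x,z)$.

For a small scalar polynomial $h(x)$ of degree less than $n$ with $h(0)=0$, set $\Delta(h)=\mathcal D(z(t+h))$. The graph in question is the image of $y=(t+h(x))w$. So \eqref{basic} gives
\begin{equation}\label{Delta}
\Delta(h)=-\lambda^{-n}M\,N\bigl(0,tw,h'(0)w,\dots,h^{(n-1)}(0)w\bigr).
\end{equation}
In view of (N1), condition (N2) means $d\Delta(0)=0$, that is,
\begin{equation}\label{N2}
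\tL(x^kv)(X_0)=0\quad(1\leq k\leq n-1),\qquad v=\Phi_c(\cdot,c)\,\dot c.
\end{equation}
The $k$-th expression equals $\binom nk k!\,X_1^{-k}v^{(n-k)}(X_0)$ plus a combination of lower derivatives of $v$. Hence \eqref{N2} prescribes the $(n-1)$-jet of the Jacobi field $v$ as a linear function of $v(X_0)=u_0$, which remains free. So (N2) is equivalent to
\begin{equation}\label{cdot}
\dot c=\mathcal C(z)\,u_0,\qquad\text{where}\quad\Phi_c(X_0,c)\,\mathcal C(z)=I.
\end{equation}

\smallskip
\noindent{\bf 2. Condition (N3).}
Assume (N2). By \eqref{Delta}, condition (N3) says that the Hessian of $\Delta$ at $0$ vanishes on the pair $(x,x^{n-1})$. By the chain rule and \eqref{dD}, its value on this pair is
$$d\mathcal D(x^n\ddot z)+d^2\mathcal D(x\dot z,x^{n-1}\dot z)
=n!\,X_1^{-n}\,\Phi_c(X_0,c)\,\ddot c+d^2\mathcal D(x\dot z,x^{n-1}\dot z).$$
Thus (N3) prescribes $\dot u_0$ as a quadratic form in $\dot z$, with coefficients regular in $z$.

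\smallskip
\noindent{\bf 3. Condition (N5) for $n\geq3$.}
The functions $\lambda$ and $D\cJ/\cJ$ do not depend on $y_2$. So \eqref{Tpoint} and \eqref{ell} give
$$T_{y_2}(x,tw,0)\,w=f_x\,(\partial_{y_2}\widetilde T)\,w+\nu\dot f/f_x,$$
where $\widetilde T$ is composed with the prolonged chart. At a point $x=x_1$, the variation $\delta y_2=w$ is produced by $h=(x-x_1)^2/2$. It does not move the image point, and it changes the image jet by the jet of $hv$. Therefore $(\partial_{y_2}\widetilde T)w$ is linear in $\dot c$, with coefficients regular in $(x,z)$. As
$$\dot f=\dot X_0+\dot X_1x+\tfrac12\dot X_2x^2+O(x^3),$$
condition (N5) prescribes $\dot X_0,\dot X_1,\dot X_2$ as linear functions of $\dot c$. With \eqref{cdot} this is the first equation in \eqref{spray}. Substituting it into the result of Step 2 gives the second.

\smallskip
\noindent{\bf 4. Condition (N5) for $n=2$.}
Now $\nu=m+2$, $\kappa=m/2$ and $R/2=\nu K+\kappa T_x$. We restrict all functions to the jets $(x,tw,qw)$, with $q\in\KK$. Assume (N2) and (N3), so that $N(0,tw,qw)=O(q^3)$. At $x=0$ we then have
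$$D\ell=\ell_x+q\dot\ell+O(q^3),\qquad \ell=\ell_0+\ell_1q+\ell_2q^2+O(q^3),$$
where, by \eqref{ell},
\begin{equation}\label{ells}
X_1\ell_0=X_2,\qquad X_1\ell_1=2\dot X_1-\ell_0\dot X_0,\qquad X_1\ell_2=\ddot X_0-\ell_1\dot X_0.
\end{equation}
Derivatives transverse to the ray enter $K$ and $T_x$ through $\ell_x$, which contains $f_yN_x$, and through $\cJ$. In $R$ the terms $\ell_x$ cancel. Indeed, with $j=\cJ_x/\cJ$, formulas \eqref{Krule} and \eqref{Tpoint} give at $x=0$
$$\tfrac12R=\nu\lambda^2\widetilde K+\kappa(\lambda\widetilde T)_x-2\kappa(j_x+q\,\partial_tj)
-\nu\kappa\bigl(q\dot\ell-\tfrac12\ell^2\bigr)+O(q^3).$$
At $x=q=0$ we also have
$$\kappa T_yw=\kappa\,\partial_t(\lambda\widetilde T)-2\kappa\,\partial_tj+\nu\kappa\,\dot\ell_0.$$
The functions $\widetilde T,\widetilde K$ are evaluated at the jet $(f,\Phi,\Phi_X+qv/\lambda)$, and $\lambda=f_x+q\dot f$. Hence, at $x=0$, the functions $\lambda\widetilde T$, $(\lambda\widetilde T)_x$ and $\lambda^2\widetilde K$ depend only on $z$ and on $q(\dot c,\dot X_0,\dot X_1)$, that is, on $z$ and $qu$. Since $D\cJ/\cJ$ is affine in $q$, we obtain at $(0,tw,0)$
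\begin{align*}
\tfrac12(R_{y_1}-mT_y)\,w&=-2\nu\kappa\,\dot\ell_0+(\text{linear in }u),\\
\tfrac12T_{y_1y_1}(w,w)&=\nu\ell_2+(\text{quadratic in }u),\\
\tfrac14R_{y_1y_1}(w,w)&=-\nu\kappa\,(\dot\ell_1-\ell_0\ell_2)+(\text{quadratic in }u).
\end{align*}
The Jacobian has disappeared, and all coefficients are regular functions of $z$. By \eqref{ells}, the vanishing of the first line prescribes $\dot X_2$ as a linear function of $u$. The vanishing of the other two then prescribes $\ddot X_0$ and $\ddot X_1$ as quadratic forms in $u$. Together with Steps 1 and 2, this is a system \eqref{spray}.
\end{proof}

\section{Existence and uniqueness of a normalizing transformation}\label{secexist}

\begin{proof}[Proof of Theorem \ref{main}]
Condition (N1) says that the lines $y=\mathrm{const}$ are mapped to solutions. This means $g=\Phi(f,c(y))$ for a regular map $c$ with $c(0)=c_*$. By \eqref{Krule}, condition (N4) then reads
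$$\kappa\Bigl(\frac{f_{xxx}}{f_x}-\frac32\,\frac{f_{xx}^2}{f_x^2}\Bigr)=f_x^2\,\widetilde K,$$
with $\widetilde K$ evaluated on the solution $c(y)$ at $X=f$. This is a regular ordinary differential equation of third order in $x$, depending on the parameter $c$. Let $\varphi(x,z)$ be its solution with the initial data \eqref{phi}. The charts satisfying (N1) and (N4) are exactly the charts \eqref{chart}.

The parameters in the theorem amount to a frame
$$z_*=z(0)=(c_*,X_*,f_x(0),f_{xx}(0))$$
and a linear map $\iota$, namely
$$\iota w=M(0)w\quad(n\geq3),\qquad \iota w=\bigl(M(0)w,\ f_y(0)w,\ f_{xy}(0)w\bigr)\quad(n=2).$$
The vector $\iota w$ is the value of \eqref{vel} at $t=0$ for the curve $z(tw)$.

Let $z(t;u)$ be the $z$-component of the solution of \eqref{spray} starting at $(z_*,u)$. Homogeneity gives $z(t;su)=z(st;u)$. Hence $\exp(u):=z(1;u)$ is defined and regular near $u=0$, and $\exp(tu)=z(t;u)$. By Proposition \ref{chains}, a normal chart with the given parameters must have
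\begin{equation}\label{exp}
z(y)=\exp(\iota y).
\end{equation}
Conversely, \eqref{exp} and \eqref{chart} define a regular map with these parameters. It is a chart, because $\cJ(0)=f_x(0)\det M(0)\neq0$. It is normal by the same proposition.
\end{proof}

\begin{remark}
The images in $J^{n-1}$ of the rays $t\mapsto(0,tw,0)$ under normal charts form an invariant family of curves. They are the projections of the trajectories of \eqref{spray} with $u_0\neq0$, and they extend the {\em chains} of \cite{kz} to all $n$ and $m$.
\end{remark}

For the remaining normal forms we need a second way to parametrize a solution.

\begin{lemma}\label{jets}
Fix a frame $z$. Consider functions $f(x)$ with $2$-jet $(X_0,X_1,X_2)$ at $0$, and $m\times m$ matrices $V$ of Jacobi fields along $c$ with $V(X_0)=I$. Define $A_k$ by \eqref{LL} with $\lambda=f_x$ and $M=V$. The conditions
$$A_k(0)=0\quad(1\leq k\leq n-1),\qquad \tr A_{n-1}=O(x^{n-1})$$
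hold for exactly one $V$ and one $n$-jet of $f$. Exactly one function $f=\varphi^*(x,z)$ with this jet satisfies $\tr A_{n-1}\equiv0$, and it is regular in $(x,z)$.
\end{lemma}

\begin{proof}
Write $f=X_0+X_1(x+\sum_{k\geq2}\xi_kx^k)$ and $V\circ f=I+\sum_{k\geq1}V_kx^k$ as Taylor series. The coefficient $\xi_2$ is given, and $V_1,\dots,V_{n-1}$ can be chosen freely. We determine the pairs $(V_k,\xi_{k+1})$ for $k=1,\dots,n-1$ in turn. Dots will denote regular functions of $z$ and of the earlier pairs.

The conditions $A_k(0)=0$ are equivalent to $\tL(x^{n-k}V)(X_0)=0$. Expanding $x^{n-k}V$ up to order $n$ in powers of $(X-X_0)/X_1$, we can write the latter as
$$V_k=(n-k)\,\xi_{k+1}I+\cdots.$$
By \eqref{Trule}, the coefficient of $x^{k-1}$ in $\tr A_{n-1}$ is then
$$-nk\tr V_k+m\binom n2k(k+1)\,\xi_{k+1}+\cdots=\tfrac12\,mnk(n+1)(k-1)\,\xi_{k+1}+\cdots.$$
For $k=1$ it vanishes automatically, since $A_{n-1}(0)=0$. For $k\geq2$ its vanishing determines $\xi_{k+1}$. This proves the first assertion.

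With $V$ now fixed as a function of $X$, the condition $\tr A_{n-1}=0$ is a regular equation of second order for $f$, by \eqref{Trule}. The $n$-jet just found satisfies it modulo $x^{n-1}$. So it is the $n$-jet of the solution with initial data $(X_0,X_1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{linear}(i) and (iii)]
Recall from \eqref{N2} that, for a given $f$, the conditions $A_k(0)=0$ already determine $V$.

(i) Let $m=1$ and assume (N1). Then (N2) says that $A_k(0)=0$ along each solution $y=\mathrm{const}$, with $V$ proportional to $\Phi_cc_y$. By Lemma \ref{jets} and the preceding observation, a chart satisfying (N1) and (N2) has $T(x,y,0)=0$ if and only if $f=\varphi^*(x,z(y))$. Proposition \ref{chains} holds for any function \eqref{phi}. So the proof of Theorem \ref{main} applies with $\varphi^*$ in place of $\varphi$.

(iii) The linear part of (N2) at $y=0$ gives $N_{y_k}(0)=0$ for $1\leq k\leq n-1$. As before, a fibre-preserving chart satisfying (N1) and (N2) therefore has $T(x,0,0)=0$ if and only if $f=\varphi^*(x,z_*)$. Fix this $f$. Steps 1 and 2 in the proof of Proposition \ref{chains}, with $f$ in place of $\varphi$, turn (N2) and (N3) into a system \eqref{spray} for $(c,u_0)$ alone. Its exponential map gives the unique solution $c(y)$ with prescribed $M(0)$.
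\end{proof}

\section{Convergence of the linear normal form for systems}\label{secanalytic}

We prove Theorem \ref{linear}(ii). In this section $m\geq2$, and we put $p=2$ for $n\geq3$ and $p=3$ for $n=2$. We may assume that $J_0=0$ and that $Y=0$ is a solution.

A chart satisfying (N1) then preserves the $x$-axis. By \eqref{G}, it factors uniquely as $H\circ\Psi$, where $H\in G$ and $\Psi$ satisfies
\begin{equation}\label{init}
f_x(0)=1,\quad g_y(0)=I,\quad \tr g_{xy}(0)=0,\quad\text{and}\quad f_y(0)=f_{xy}(0)=0\ \text{ if }n=2.
\end{equation}
Indeed, the linear part of $H$ is fixed by the conditions on first derivatives, and then $\rho$ and $\beta$ are fixed by the other two. We may replace $\mathcal E$ by its pullback under $H$. It thus suffices to show that exactly one analytic chart satisfies (N1)--(N3), \eqref{lincond} and \eqref{init}.

\smallskip
\noindent{\bf 1. Reduction to equations in $y$.}
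Let $g=\Phi(f,c(y))$. By \eqref{Trule} with $M=\Phi_c(f,c)c_y$, the condition $T(x,y,0)=0$ is an equation of second order in $x$ for $f$. It expresses $f$ analytically through $x$, $X_0(y)$, $X_1(y)$ and the $1$-jet of $c$. Write
$$c=(y,0,\dots,0)+(\eta_0,\dots,\eta_{n-1}),\qquad X_0=\xi_0,\qquad X_1=1+\xi_1.$$
The conditions at the origin become
\begin{equation}\label{init2}
\eta_k(0)=0,\qquad d\eta_0(0)=0,\qquad \dv\eta_1(0)=0,\qquad \xi_0,\xi_1=O(|y|^{p-1}).
\end{equation}

Consider a derivative of $N$ at $(0,y,0)$, of any order in $x$ and of order $e\geq1$ in $y_1,\dots,y_{n-1}$. We claim that it depends only on the $e$-jet of $c$ and the $(e-1)$-jet of $(X_0,X_1)$ at $y$. These data determine the $y$-derivatives of $f$ up to order $e-1$. Take a curve $y+\tau h(x)$, where $h$ is a polynomial of degree less than $n$. Along it, $X$ and $\lambda$ are determined modulo $\tau^e$. Hence $\tau h$, and with it $Y=\Phi(X,c(y+\tau h))$, is determined modulo $\tau^{e+1}$ as a function of $X$. Also $M=\Phi_cc_y+(\Phi_X-Y_1)f_y$ is determined modulo $\tau^e$, because $\Phi_X-Y_1=O(\tau)$. Since $Y_n-F=O(\tau)$, the identity \eqref{basic} determines $N$ modulo $\tau^{e+1}$. This proves the claim.

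\smallskip
\noindent{\bf 2. The nonlinear operator.}
Let $\fB_s$ be the Banach algebra of series $\sum h_\alpha y^\alpha$ with finite norm $\sum(1+|\alpha|)^s|h_\alpha|$. Partial derivatives map $\fB_s$ boundedly to $\fB_{s-1}$. Let $\mathcal X$ be the space of tuples with $\eta_k\in\fB_p^m$ and $\xi_0,\xi_1\in\fB_{p-1}$ that satisfy \eqref{init2}.

The pullback of $\mathcal E$ by $\delta_\eps(X,Y)=(\eps X,\eps^nY)$ has the right-hand side
$$F_\eps=F(\eps X,\eps^nY,\eps^{n-1}Y_1,\dots,\eps Y_{n-1}).$$
This is analytic in $\eps$, and $F_0=0$. For the system $F_\eps$, consider the map $\mathcal P_\eps$ that sends an element of $\mathcal X$ to the functions
$$N_{y_k}(0,y,0)y\in\fB_{p-1}^m,\qquad N_{y_1y_{n-1}}(0,y,0)(y,y)\in\fB_{p-2}^m,\qquad U(0,y),\ U_x(0,y)\in\fB_0.$$
These three groups vanish at the origin to order at least $1$, $2$ and $p-1$, respectively. The linear part of $N_{y_{n-1}}(0,y,0)y$ is trace-free, because $T(0)=0$. Let $\mathcal Y$ be the closed subspace defined by these properties.

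By Step 1, $\mathcal P_\eps$ is obtained by substituting $y$ and derivatives of the unknowns, of admissible orders, into analytic functions. Since $F_0=0$, these functions are holomorphic for $\max|y^i|<2$, provided $\eps$ and the jets of the unknowns are small. So $\mathcal P$ is an analytic map from a neighborhood of $0$ in $\KK\times\mathcal X$ to $\mathcal Y$, and it vanishes at $0$.

\smallskip
\noindent{\bf 3. The linearization.}
At $\eps=0$ the chart is, to first order, $(x+\xi,\,y+\eta)$, where $\xi=\sum\xi_kx^k$ and $\eta=\sum_{k<n}\eta_kx^k$. To the same order, $N=-D^n(\eta-\xi y_1)$ with $y_n=0$. By \eqref{Tpoint}, the condition $T(x,y,0)=0$ gives
$$\xi_{k+1}=\frac{2\dv\eta_k}{m(n-1)(k+1)},\qquad 1\leq k\leq n-1.$$
Let $E=\sum y^i\partial_{y^i}$. Up to nonzero constant factors, the components of $d\mathcal P_0(0)$ are
\begin{gather*}
E\eta_k-(n-k)\,\xi_{k+1}\,y=E\eta_k-\theta_k\,y\dv\eta_k,\qquad \theta_k=\frac{2(n-k)}{m(n-1)(k+1)},\\
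E(E-1)\eta_0-n\,(E\xi_1)\,y,\\
E\xi_j\quad(n\geq3)\qquad\text{or}\qquad E(E-1)\xi_j\quad(n=2),\qquad j=0,1.
\end{gather*}
The first line comes from $N_{y_{n-k}}$, for $1\leq k\leq n-1$. The last two lines determine $\xi_0,\xi_1$ and then $\eta_0$, with the required gain of derivatives.

It remains to solve $E\eta_k-\theta_ky\dv\eta_k=\psi$, with $\psi$ homogeneous of degree $d\geq1$. Taking the divergence, we find the unique solution
$$\eta_k=\frac1d\Bigl(\psi+\frac{\theta_k\,y\dv\psi}{d-\theta_k(m+d-1)}\Bigr).$$
We have $\theta_1=1/m$, and $\theta_k<1/m$ for $k\geq2$. So the inner denominator is at least $(d-1)(1-1/m)$, and it is positive unless $k=d=1$. In that case $\psi$ and $\eta_1$ are trace-free, and $\eta_1=\psi$. As $m\geq2$, we get $\|\eta_k\|\leq\mathrm{const}\cdot\|\psi\|/d$ in all cases. Thus $d\mathcal P_0(0):\mathcal X\to\mathcal Y$ is an isomorphism.

\smallskip
\noindent{\bf 4. Conclusion.}
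By the implicit function theorem, for small $\eps$ the equation $\mathcal P_\eps=0$ has exactly one solution in a fixed small ball of $\mathcal X$. Conjugation by $\delta_\eps$ preserves all our conditions, so we obtain the required chart for $\mathcal E$.

Conversely, take any analytic chart for $\mathcal E$ satisfying the conditions. Conjugation replaces its data by $\eps^{k-n}\eta_k(\eps^ny)$ and $\eps^{j-1}\xi_j(\eps^ny)$. By \eqref{init2}, these tend to $0$ in $\mathcal X$ as $\eps\to0$, so they lie in the ball for small $\eps$. This proves uniqueness, and completes the proof of Theorem \ref{linear}. \qed

\section{Contact transformations}\label{seccontact}

We prove Theorem \ref{contact}. First we check that $\cQ$ is well defined. Let $Q$ be a form of degree $r$ in $(y,y_1)$, and put $q_i(x)=\partial_y^i\partial_{y_1}^{r-i}Q$ for $0\leq i\leq r$. By \eqref{Lambda}, the coefficients of the monomials \eqref{mon} in $\Lambda Q$ are
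\begin{gather*}
\tbinom n2q_0,\quad \bigl(n+\tbinom n2\bigr)q_1+\cdots,\quad nq_2+\cdots\qquad(n\geq4),\\
3q_0,\quad 12q_1+\cdots,\quad 6q_2+\cdots,\quad 3q_3+\cdots\qquad(n=3).
\end{gather*}
The dots involve only $A$, the earlier $q_i$, and their derivatives. So the $q_i$ for $\cQ$ are determined one after another.

\smallskip
\noindent{\bf 1. Charts in which lines are solutions.}
Condition (C1) says that each line $y=b+ax$ is mapped to a solution $c(a,b)$. Put $\Theta(X,a,b)=\Phi(X,c(a,b))$. The chart is then $(X,Y,Y_1)=(f,\Theta,\Theta_X)$, and
$$dY-Y_1dX=\Theta_a\,da+\Theta_b\,db,\qquad dy-y_1dx=x\,da+db.$$
So the contact condition means that $\mu=\Theta_b\neq0$ and that $X=f(x,a,b)$ solves
\begin{equation}\label{envelope}
\Theta_a=x\,\Theta_b.
\end{equation}
Therefore the contact charts satisfying (C1) correspond bijectively to the regular maps $c$ with $c(0)=c_*$ for which $\Theta_b\neq0$, $\Theta_a=0$ and $\Theta_{aX}\neq0$ at $(X_*,0,0)$. Along each line, \eqref{LL} holds with $M=\Theta_b$, and $A_0=A_1=0$.

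\smallskip
\noindent{\bf 2. Dependence on the highest derivatives.}
Let $e\geq2$, and let $c,\hat c$ have the same $(e-1)$-jet at a point, which we move to $(a,b)=0$. Denote by $\gamma(a,b)$ the part of degree $e$ of $\hat c-c$, and put $Q=\Phi_c\,\gamma(a,b)/\Theta_b$. Here $\Phi_c$ and $\Theta_b$ are evaluated along the image of the line $y=0$. We claim that
\begin{equation}\label{deltaT}
\widehat T=T-\Lambda Q+O(e),
\end{equation}
where $O(e)$ denotes terms of order at least $e$ in $y,\dots,y_{n-1}$.

Consider a curve $y=\tau h(x)$, along which $(a,b)=\zeta(x):=\tau(h',h-xh')$. Its image under the first chart is $Y=\Theta(X,\zeta(x(X)))$, where $x(X)$ is defined by \eqref{envelope}. For the second chart we have $\hat x(X)=x(X)+O(\tau^{e-1})$. The function $x\mapsto\Theta(X,\zeta(x))$ has derivatives of size $O(\tau)$. It is stationary at $x(X)$, since $\zeta'=\tau h''\,(1,-x)$. So replacing $x(X)$ by $\hat x(X)$ changes it by $O(\tau^{2e-1})=O(\tau^{e+1})$. Hence the two images differ by $\tau^e\Theta_b\,Q(x,h,h')+O(\tau^{e+1})$. In other words, the transition map takes $\tau h$ to
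$$\tau h+\tau^eQ(x,h,h')+O(\tau^{e+1}).$$
The same holds if $h$ depends regularly on $\tau$. Applying this to solutions, we get $\widehat N=N-\cL Q+O(e+1)$, where $Q$ is differentiated along the solutions of $\cL y=0$.

To differentiate $\cL Q$ with respect to $y_{n-1}$ at a point $x_1$, we vary $y$ by the solution $k$ of $\cL k=0$ with $k=\dots=k^{(n-2)}=0$ and $k^{(n-1)}=1$ at $x_1$. At this point $k^{(n)}=A$ and $\cL(k')=A'$. The Leibniz rule gives, at $x_1$,
$$\cL(Q_yk+Q_{y_1}k')=nD_0Q_y+\tbinom n2D_0^2Q_{y_1}+AD_0Q_{y_1}+A'Q_{y_1}=\Lambda Q.$$
This proves \eqref{deltaT}.

\smallskip
\noindent{\bf 3. Conditions (C2) and (C3).}
Take $e=r$. The operator $\Lambda$ is the same for both charts, so \eqref{deltaT} gives $\widehat\cQ=\cQ+Q$. Compare $c$ with its Taylor polynomial of degree $r-1$ at the given line. For each derivative $\partial^\alpha$ of order $r$ in $(a,b)$ we obtain
$$\partial^\alpha\cQ=\Phi_c\,\partial^\alpha c/\Theta_b+S_\alpha(x,j^{r-1}c),$$
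with $S_\alpha$ regular. A Jacobi field is freely determined by its $(n-1)$-jet. Hence there are regular maps $\Gamma_\alpha$ with
$$\partial^\alpha\cQ=\Phi_c\,\bigl(\partial^\alpha c-\Gamma_\alpha(j^{r-1}c)\bigr)/\Theta_b+O(x^n),$$
and (C2), (C3) are equivalent, respectively, to
\begin{align}
\partial_a^{r-2}(\partial_a^2-\partial_b^2)\,c&=(\Gamma_{r,0}-\Gamma_{r-2,2})(j^{r-1}c),\label{wave}\\
\partial_b^{r-i}\partial_a^ic&=\Gamma_{i,r-i}(j^{r-1}c)\qquad\text{for }a=0,\quad 0\leq i<r.\label{data}
\end{align}
The equations \eqref{data} form a system of ordinary differential equations for the Cauchy data $\partial_a^ic(0,b)$, $i<r$. It has one solution for each value of $j^{r-1}c(0)$. The system \eqref{wave} is semilinear. Its principal part is scalar and strictly hyperbolic, and the line $a=0$ is noncharacteristic. The Cauchy problem for such a system with smooth data has a unique germ of a smooth solution \cite[Ch.~V]{ch}. In the analytic categories the Cauchy--Kovalevskaya theorem applies. Thus exactly one chart satisfies (C1)--(C3) for each admissible jet $j^{r-1}c(0)$.

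\smallskip
\noindent{\bf 4. Condition (C4).}
The differential $dc(0)$ amounts to the pair of Jacobi fields $\Theta_a,\Theta_b$ along $c_*$. Prescribe $f_x(0)\neq0$, $f_{xx}(0)$ and $\mu(0)\neq0$. By Lemma \ref{jets}, the first two conditions in (C4) force $\Theta_b=\mu(0)V$ and fix the $n$-jet of $f(x,0,0)$. Then $\Theta_a$ must be the Jacobi field with the same $(n-1)$-jet as $x\Theta_b$. Since $\tL(xV)(X_*)=0$, it also has the same $n$-jet. So \eqref{envelope} does reproduce the required $n$-jet of $f$. Thus there is exactly one suitable $dc(0)$, which settles the case $n\geq4$.

Let $n=3$. We prescribe in addition the Hessian $d^2c_0(0)$, where $c_0=\Theta(X_*,a,b)$. Six components of $d^2c(0)$ remain. By \eqref{deltaT} with $e=2$, the last part of (C4) is a system of six affine equations for them. We show that its linear part is injective.

The coefficients of the form $Q$ in $(a,b)$ solve $h'''=Ah''$ with $A=O(x^2)$, and they vanish at $x=0$. Hence $Q=xQ_1(a,b)+x^2Q_2(a,b)+O(x^5)$, with constant quadratic forms $Q_1,Q_2$. The terms of \eqref{Lambda} containing $A$ are $O(x^2)$. Using $\partial_{y_1}=\partial_a-x\partial_b$, we find
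$$\tfrac13\Lambda Q=2Q_{2,a}-Q_{1,b}-4xQ_{2,b}
+2y_2\bigl(Q_{1,aa}+x(2Q_{2,aa}-3Q_{1,ab})\bigr)+O(x^2).$$
If this is $O(x^2)$, then
$$2Q_{2,a}=Q_{1,b},\qquad Q_{2,b}=0,\qquad Q_{1,aa}=0,\qquad 2Q_{2,aa}=3Q_{1,ab}.$$
These equations imply $Q_1=Q_2=0$, as required.

We have shown that the charts in Theorem \ref{contact} correspond bijectively to the values of $f_x(0),f_{xx}(0),\mu(0)$ and, if $n=3$, of $d^2c_0(0)$. For the flat equation, each element of the stability group is such a chart. The group $G$ realizes all values of the first three parameters. For $n=3$, the quadratic forms in $y_1$ and $2y-xy_1$ are generating functions of contact symmetries of $y'''=0$. Composition with their flows keeps the first three parameters and produces every value of $d^2c_0(0)$. So the parameters are in bijection with the stability group. \qed

\section{An automorphism that does not come from the model}\label{secnogo}

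\begin{proof}[Proof of Theorem \ref{nogo}]
Let first $m=1$. For a small polynomial $P$ of degree less than $n$, put $b=P(0)$ and consider the curve
\begin{equation}\label{family}
y=P(x)\Bigl(1+\frac{P(x)^2-b^2}{x}\Bigr)^{-1/2}.
\end{equation}
The right-hand side is analytic, and it equals $P$ up to terms of third order in the coefficients of $P$. So these curves are the solutions of an analytic equation of order $n$ near the zero jet. They satisfy
$$\frac1{y^2}-\frac1x=\frac{1-b^2/x}{P(x)^2}.$$
Let $\chi(x)=\bigl(1-x-(1-x)^{2n-2}\bigr)/x$, a polynomial with $\chi(0)=2n-3\neq0$. Define a map $H$ by
$$X=\frac x{1-x},\qquad Y=y\,\bigl((1-x)^{2n-2}+\chi(x)\,y^2\bigr)^{-1/2}.$$
The function $P_*(X)=(1-b^2)^{-1/2}(1-x)^{1-n}P(x)$ is a polynomial in $X$ of degree less than $n$. Since $1/x=1+1/X$, on the image of \eqref{family} we have
$$\frac1{Y^2}-\frac1X=(1-x)^{2n-2}\Bigl(\frac1{y^2}-\frac1x\Bigr)=\frac{1-P_*(0)^2/X}{P_*(X)^2}.$$
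As $Y/P_*$ is close to $1$, the image is the curve \eqref{family} defined by $P_*$. So $H$ is an automorphism of the equation.

For $m>1$, we use this equation for the first component $y^1$ and the flat equation for each of the others. We extend $H$ by $Y^i=y^i/(1-x)^{n-1}$ for $i\geq2$.

The automorphism $H$ is tangent to the identity. Since $\chi(0)\neq0$, its set of fixed points near the origin is $\{x=y^1=0\}$, which has codimension two. By \eqref{G}, every element of $G$ tangent to the identity fixes a hyperplane pointwise. Hence $H$ is not conjugate to an element of $G$. In any normal form of this system, $H$ therefore becomes a self-equivalence lying outside $G$.
\end{proof}

\end{document}
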